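\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Was}{\mathcal W_1}
\newcommand{\uw}{\mathrm w}
\newcommand{\ur}{\mathrm r}
\newcommand{\us}{\mathrm s}
\newcommand{\ug}{\mathrm g}
\newcommand{\uc}{\mathrm c}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Hydrodynamic limit for interacting neurons with H\"older firing rates: the critical exponent is $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field network of De Masi, Galves, L\"ocherbach and Presutti. A neuron with potential $x$ fires at rate $f(x)$. It then returns to $0$ and raises the other $N-1$ potentials by $1/N$. Gap junctions of strength $\lambda$ pull all potentials towards their mean. The hydrodynamic limit of this system is known for locally Lipschitz $f$.

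We prove it for every $f$ which is locally H\"older continuous of order $\alpha>1/4$, without monotonicity or growth conditions. The threshold is sharp: for every $\lambda>0$ and $\alpha<1/4$ we construct an $\alpha$-H\"older rate and a $C^\infty$ initial density for which the limit equation has two solutions, both limits of the particle system. When $\lambda=0$, continuity of $f$ suffices.
\end{abstract}

\section{Introduction}

We ask how much regularity of the firing rate is needed for the hydrodynamic limit of the network introduced by De Masi, Galves, L\"ocherbach and Presutti (2015). The state of the network is a vector of $N$ nonnegative membrane potentials. A neuron with potential $x$ fires at rate $f(x)$, which sends its own potential to $0$ and adds $1/N$ to all the others. Between spikes, electrical synapses drive each potential towards the mean at rate $\lambda\ge0$.

Theorem 2 of De Masi et al.\ (2015) states that the empirical distribution of the potentials converges to the unique weak solution of a nonlinear transport equation. It assumes a smooth, compactly supported initial density and a non-decreasing $C^1$ rate which vanishes at $0$ and is not flat there. Fournier and L\"ocherbach (2016) observed that, for compactly supported data, it is enough for $f$ to be locally Lipschitz. For a class of convex $C^2$ rates they also removed the support condition and obtained the speed $N^{-1/2}$. Variants with spatial structure or other drifts were studied by Duarte, Ost and Rodr\'iguez (2015), Robert and Touboul (2016) and Cormier, Tanr\'e and Veltz (2020). In all these works $f$ is at least locally Lipschitz.

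We show that the threshold lies well below Lipschitz regularity. If $\lambda>0$, uniqueness and the hydrodynamic limit hold for all locally $\alpha$-H\"older rates when $\alpha>1/4$ (Theorem \ref{th1}). Both can fail, for $C^\infty$ data, when $\alpha<1/4$ (Theorem \ref{th2}). The obstruction comes from the gap junctions: if $\lambda=0$, continuity of $f$ is enough.

The usual proof of uniqueness compares the rates of two coupled neurons, and so needs a Lipschitz bound. We use instead that the probability of not firing involves only the integral of $f$ along a characteristic. As a function of the starting point, this integral gains up to half a derivative over $f$, although the gap junctions create a point where the drift vanishes. The total firing rate then pairs $f$, of regularity $\alpha$, with a survival probability of regularity almost $\alpha+1/2$. This pairing has a Lipschitz dependence on the drift when $2\alpha+1/2>1$.

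The gain of regularity is a relative of the velocity averaging lemmas of Golse, Lions, Perthame and Sentis (1988), whose splitting into small and large velocities we borrow. The pairing goes back to Young (1936). For $\lambda=0$ we use the cumulated firing rate as a clock, as Taillefumier and Whitman (2022) and Dou and Zhou (2022) do for threshold models.

Section \ref{sec:def} states the results. Section \ref{sec:lim} reduces the hydrodynamic limit to uniqueness. Section \ref{sec:av} contains the averaging lemma and Section \ref{sec:un} the proof of Theorem \ref{th1}. The counterexample is built in Section \ref{sec:con} and analysed in Section \ref{sec:two}, using three lemmas proved in the Appendix.

\section{Model definition and main results}\label{sec:def}

Let $U^N(t)$ be the Markov process on $\R_+^N$ with generator
\[
\mathcal L\phi(x)=\sum_{i=1}^Nf(x_i)\,[\phi(x^{(i)})-\phi(x)]-\lambda\sum_{i=1}^N(x_i-\bar x)\,\partial_i\phi(x),
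\qquad \bar x=\frac1N\sum_ix_i ,
\]
where $x^{(i)}_i=0$ and $x^{(i)}_j=x_j+1/N$ for $j\ne i$. Its empirical measure is $\mu^N_t=N^{-1}\sum_i\delta_{U^N_i(t)}$. We write $\Was$ for the Wasserstein distance and, for a function $g$ on $\R$,
\[
[g]_\beta=\sup_{0<h\le1}h^{-\beta}\int_\R|g(z+h)-g(z)|\,dz .
\]

\begin{ass}\label{as1}
The function $f:\R_+\to\R_+$ is continuous, and $f(x)>0$ for $x>0$.
\end{ass}

\begin{ass}\label{as2}
The function $\psi_0$ is a bounded probability density which vanishes outside $[0,R_0]$, and $[\psi_0]_{3/4}<\infty$.
\end{ass}

Every compactly supported density of bounded variation satisfies Assumption \ref{as2}. The limit equation is
\[
\partial_t\rho_t+\partial_x\big((a_t-\lambda x)\rho_t\big)=-f\rho_t,\qquad \rho_t(0)=p_t/a_t,\qquad\rho_0=\psi_0,
\]
where $p_t=\langle\rho_t,f\rangle$, $m_t=\langle\rho_t,x\rangle$ and $a_t=p_t+\lambda m_t$.

\begin{defin}
A weak solution on $[0,T]$ is a weakly continuous family $(\rho_t)$ of probability measures, carried by a common compact subset of $\R_+$, such that for all $\phi\in C^1$ and $t\le T$,
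\begin{equation}\label{weak}
\langle\rho_t,\phi\rangle=\langle\psi_0,\phi\rangle+\int_0^t\big\langle\rho_s,\,(a_s-\lambda x)\phi'+(\phi(0)-\phi)f\big\rangle\,ds .
\end{equation}
\end{defin}

The characteristics are $\varphi_{s,t}(x)=e^{-\lambda(t-s)}x+\int_s^te^{-\lambda(t-u)}a_u\,du$.

\begin{theo}\label{th1}
Let Assumptions \ref{as1} and \ref{as2} hold. If $\lambda>0$, suppose also that $f$ is locally $\alpha$-H\"older for some $\alpha>1/4$. Let $T>0$.
\begin{enumerate}
\item There is exactly one weak solution on $[0,T]$. It has a density, given for $x\ge0$ and $0<s\le t$ by
\begin{equation}\label{dens}
\rho_t(\varphi_{0,t}(x))=\psi_0(x)\,e^{\int_0^t[\lambda-f(\varphi_{0,u}(x))]du},\qquad
\rho_t(\varphi_{s,t}(0))=\frac{p_s}{a_s}\,e^{\int_s^t[\lambda-f(\varphi_{s,u}(0))]du}.
\end{equation}
\item For every $\varepsilon>0$ there are $\delta,c,C>0$ such that, for all $N$ and all initial states in $[0,R_0]^N$ with $\Was(\mu_0^N,\psi_0)\le\delta$,
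\begin{equation}\label{conc}
\mathbb P\Big[\sup_{t\le T}\Was(\mu^N_t,\rho_t)>\varepsilon\Big]\le Ce^{-cN}.
\end{equation}
Such a bound also holds for i.i.d.\ initial potentials with density $\psi_0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th2}
Let $\lambda>0$ and $0<\alpha<1/4$. There exist an $\alpha$-H\"older function $f$ with $\lambda/2\le f\le3\lambda/2$, a probability density $\psi_0\in C_c^\infty(]0,\infty[)$ and $T>0$ with the following properties.
\begin{enumerate}
\item There are two weak solutions $\rho^0,\rho^1$ on $[0,T]$ which do not coincide on any interval $[0,t]$, $t>0$.
\item There are probability densities $\psi_0^N\to\psi_0$ in $C^\infty$, supported in a common compact set, such that for i.i.d.\ initial potentials with density $\psi_0^N$ the path $\mu^N$ converges in probability to $\rho^0$ along even $N$ and to $\rho^1$ along odd $N$.
\end{enumerate}
\end{theo}

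\begin{rem}
Theorem \ref{th1} contains the convergence, the uniqueness and the explicit formulas in Theorem 2 of De Masi et al.\ (2015). If $\psi_0$ is continuous on $\R_+$, then \eqref{dens} shows that the density is continuous off the curve $x=\varphi_{0,t}(0)$, and everywhere if $\psi_0(0)=p_0/a_0$, as in their Theorem 3. Unlike Fournier and L\"ocherbach (2016), we keep the compact support and do not obtain the speed $N^{-1/2}$.
\end{rem}

\begin{rem}
The endpoint $\alpha=1/4$ remains open. In Theorem \ref{th2} the rate is not monotone and the support of $\psi_0$ has gaps. We do not determine what the particle system does when $\psi_0^N=\psi_0$ for all $N$.
\end{rem}

Rescaling time replaces $(\lambda,f)$ by $(1,f/\lambda)$, so it suffices to treat $\lambda=0$ and $\lambda=1$. We denote by $\varrho_\ell=\ell^{-1}\varrho(\cdot/\ell)$ a smooth, even, nonnegative mollifier supported in $[-\ell,\ell]$.

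\section{From uniqueness to the hydrodynamic limit}\label{sec:lim}

In this section we use only Assumption \ref{as1}, and $\psi_0$ is any density on $[0,R_0]$.

\begin{lem}\label{lem:rep}
Every weak solution satisfies $\min_{[0,T]}p>0$ and is given by \eqref{dens}.
\end{lem}

\begin{proof}
The functions $a$ and $p$ are continuous. Testing the equation with $\phi\circ\varphi_{s,t}$ gives
\[
\rho_t=(\varphi_{0,t})_\#\psi_0+\int_0^t(\varphi_{s,t})_\#(p_s\delta_0-f\rho_s)\,ds .
\]
For given $a$ and $p$, this linear equation has at most one compactly supported solution, by Gronwall's lemma in total variation. Substitution shows that the solution is
\[
\langle\rho_t,\phi\rangle=\int\psi_0(x)\phi(\varphi_{0,t}(x))e^{-\int_0^tf(\varphi_{0,u}(x))du}dx+\int_0^tp_s\,\phi(\varphi_{s,t}(0))e^{-\int_s^tf(\varphi_{s,u}(0))du}ds .
\]
For $\phi=f$ the first term is positive, so $a_t\ge p_t>0$. A change of variables gives \eqref{dens}.
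\end{proof}

The next argument is standard. Its a priori bound is that of Lemma 2 in De Masi et al.\ (2015), which they attribute to discussions with N.~Fournier.

\begin{prop}\label{prop:lim}
A weak solution exists. If densities $\psi_0^j$ on $[0,R_0]$ converge weakly to $\psi_0$, any corresponding weak solutions have a subsequence converging in $\Was$, uniformly on $[0,T]$, to a weak solution starting from $\psi_0$. If the weak solution is unique, item 2 of Theorem \ref{th1} holds.
\end{prop}

\begin{proof}
Let $f^*=\max_{[0,2]}f$. The number $K(t)$ of spikes emitted from potentials at most $2$ is dominated by a Poisson process of rate $Nf^*$. The drift conserves $\sum_iU^N_i$, and a spike from $x$ increases this sum by at most $1-x$. Since $1\le(x-1)+2\cdot\mathbf 1_{\{x\le2\}}$, the total number of spikes is at most $NR_0+2K(t)$. In particular the process does not explode. The largest potential increases only at spikes, by at most $1/N$. Hence, for a suitable $R$, the process stays in $[0,R]^N$ up to time $T$ with probability at least $1-e^{-cN}$.

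For a weak solution, $\dot m_t=\langle\rho_t,(1-x)f\rangle$ gives in the same way $m_t\le R_0+f^*T$ and $\int_0^Tp\le R_0+2f^*T$. By Lemma \ref{lem:rep}, after enlarging $R$, all weak solutions are carried by $[0,R]$.

Call a measurable path of probability measures on $[0,R]$ a $j$-approximate solution if it satisfies \eqref{weak} up to an error $1/j$, for all $t\le T$ and $\phi=x,\dots,x^j$. Along a sequence of such paths with $j\to\infty$, each moment is asymptotically equi-Lipschitz in time. Thus a subsequence converges uniformly in $\Was$. The limit is a weak solution, because $f$ is continuous and polynomials are dense in $C^1([0,R])$. This proves the second assertion. It also shows that, under uniqueness, for each $\varepsilon$ there is $j$ such that all $j$-approximate solutions stay within $\varepsilon$ of $\rho$.

Stop the process when it leaves $[0,R]^N$. For a polynomial $\phi$, the error made by $\mu^N$ in \eqref{weak} is the sum of $\langle\mu^N_0-\psi_0,\phi\rangle$, a term $O(1/N)$, and a compensated jump martingale with jumps $O(1/N)$ and jump rate $O(N)$. By the exponential martingale inequality, $\mu^N$ is a $j$-approximate solution with probability at least $1-Ce^{-cN}$, if $\delta$ is small in terms of $j$. This gives existence and, under uniqueness, \eqref{conc}. For i.i.d.\ data, $\mathbb P[\Was(\mu_0^N,\psi_0)>\delta]$ is exponentially small by the Dvoretzky--Kiefer--Wolfowitz inequality.
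\end{proof}

\section{An averaging lemma}\label{sec:av}

Let $\lambda=1$, $1/4<\alpha<1$, $0<\gamma\le1$ and $\beta=3\gamma/4$. Then
\begin{equation}\label{expo}
\beta<\alpha+\frac\gamma{1+\gamma}.
\end{equation}
Let $a$ be any $\gamma$-H\"older function on $[0,T]$ (Lipschitz if $\gamma=1$), and put
\[
\Phi_t=\int_0^te^sa_s\,ds,\qquad X_t(z)=e^{-t}(z+\Phi_t),\qquad\text{so that }\dot X_t=a_t-X_t .
\]
For $t\le T$ and $v\in C^1([0,t])$ define
\[
\A F(z)=\int_0^tF(X_s(z))\,v_s\,ds,\qquad\|v\|=\sup_{[0,t]}|v|+\int_0^t|\dot v| .
\]
Constants below depend on $T$, on the exponents, and on bounds for the norms and supports of the other functions involved. They do not depend on $t$, $v$ or $k$.

\begin{lem}\label{lem:av}
Let $k\ge1$, and let $G\in C^1$ be supported in a fixed bounded interval, with $|G|\le1/k$ and $|G'|\le1$. Then $\|\A G'\|_{L^1}\le C\|v\|\,k^{-\gamma/(1+\gamma)}\log(2k)$.
\end{lem}

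\begin{proof}
Only a bounded range of $z$ matters. Put $\ell=k^{-1/(1+\gamma)}$ and $\delta=\ell^\gamma=1/(k\ell)$. Extend $a$ by constants, and set $W=(a*\varrho_\ell)_s-X_s(z)$ and $\Theta=W/(W^2+\delta^2)$. Then $\dot X=W+O(\delta)$ and $|\dot W|\le C\delta/\ell$. Write
\[
G'(X_s)=(1-\Theta\dot X_s)\,G'(X_s)+\Theta\,\frac d{ds}G(X_s).
\]
We have $|1-\Theta\dot X|+\delta|\Theta|\le C\delta/(|W|+\delta)$ and $|\dot\Theta|\le|\dot W|/(W^2+\delta^2)$. Since $W$ is affine in $z$ with slope $-e^{-s}$, for each $s$,
\[
\int\big(|1-\Theta\dot X|+\delta|\Theta|\big)\,dz\le C\delta\log(2k),\qquad\int|\dot\Theta|\,dz\le C/\ell .
\]
Multiply the decomposition by $v_s$ and integrate its last term by parts in $s$. As $1/k\le\delta=1/(k\ell)$, we get $\|\A G'\|_{L^1}\le C\|v\|\delta\log(2k)$.
\end{proof}

Decompose a compactly supported $\alpha$-H\"older function as $F=\sum_kF_k$, with $k=1,2,4,\dots$, where $F_1=F*\varrho_1$ and $F_k=F*(\varrho_{1/k}-\varrho_{2/k})$. Then $|F_k|+k^{-1}|F_k'|\le Ck^{-\alpha}$. For $k\ge2$, $F_k$ has a compactly supported primitive bounded by $Ck^{-1-\alpha}$.

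\begin{lem}\label{lem:pair}
Let $F,H$ be $\alpha$-H\"older and let $g$ be bounded with $[g]_\beta<\infty$, all with compact support. Then $[\A F]_\beta\le C\|v\|$, and
\begin{align}
k\Big|\int F_k(X_t)\,g\,dz\Big|+\Big|\int F_k'(X_t)\,g\,dz\Big|&\le Ck^{1-\alpha-\beta},\label{p1}\\
\Big|\int H(X_t)\,g\,(\A F_k)'\,dz\Big|&\le C\|v\|\,k^{1-\alpha-\beta}.\label{p2}
\end{align}
\end{lem}

\begin{proof}
The block $k=1$ is trivial. For $k\ge2$, apply Lemma \ref{lem:av} to the primitive of $F_k$, and to $F_k$ with the weight $e^{-s}v_s$. By \eqref{expo} this gives the first of the bounds
\begin{equation}\label{blocks}
\begin{split}
\|\A F_k\|_{L^1}+k^{-1}\|(\A F_k)'\|_{L^1}&\le C\|v\|k^{-\beta},\\
\|\A F_k\|_\infty+k^{-1}\|(\A F_k)'\|_\infty&\le C\|v\|k^{-\alpha},
\end{split}
\end{equation}
and the second is immediate. Since $\sum_kk^{-\beta}\min(1,kh)\le Ch^\beta$, we obtain $[\A F]_\beta\le C\|v\|$.

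Let a tilde denote convolution with $\varrho_{1/k}$, and put $h=H\circ X_t$. Then
\[
\|g-\tilde g\|_{L^1}+k^{-1}\|\tilde g'\|_{L^1}\le Ck^{-\beta},\qquad\|h-\tilde h\|_\infty+k^{-1}\|\tilde h'\|_\infty\le Ck^{-\alpha}.
\]
For \eqref{p1}, write $g=(g-\tilde g)+\tilde g$ and integrate the second term by parts. For \eqref{p2}, write $hg=(h-\tilde h)g+\tilde h(g-\tilde g)+\tilde h\tilde g$ and integrate the last term by parts. Use the $L^1$ bounds in \eqref{blocks} for the terms containing $h-\tilde h$ or $\tilde h'$, and the $L^\infty$ bounds for those containing $g-\tilde g$ or $\tilde g'$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:un}

By Section \ref{sec:lim}, only uniqueness remains to be proved.

\subsection{The case $\lambda=1$}

We may assume $\alpha<1$. Let $F$ be a compactly supported $\alpha$-H\"older function equal to $f-f(0)$ on $[0,R]$ and to $0$ on $\R_-$. Given a weak solution, note that $\varphi_{0,t}(z)=X_t(z)$ and $\varphi_{s,t}(0)=X_t(-\Phi_s)$. Define
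\[
w=\psi_0\ \text{ on }\R_+,\qquad w(-\Phi_s)=e^{(f(0)-1)s}\,p_s/a_s\ \text{ for }0<s\le T,
\]
and $w=0$ elsewhere. For $H=F$ and for $H=(1-x)F$, Lemma \ref{lem:rep} gives
\begin{equation}\label{lagr}
\langle\rho_t,H\rangle=e^{-f(0)t}\int H(X_t)\,w\,e^{-\Lambda_t}\,dz,\qquad\Lambda_t(z)=\int_0^tF(X_s(z))\,ds .
\end{equation}
Here we used that $X_u(-\Phi_s)<0$ for $u<s$. Moreover,
\begin{equation}\label{pm}
p_t=f(0)+\langle\rho_t,F\rangle,\qquad\dot m_t=f(0)(1-m_t)+\langle\rho_t,(1-x)F\rangle .
\end{equation}

\paragraph{The firing rate is Lipschitz in time.}
By \eqref{lagr} and \eqref{pm}, $m$ is Lipschitz and $p$ is $\alpha$-H\"older. Suppose that $p$, and hence $a$, is $\gamma$-H\"older, and let $\beta=3\gamma/4$. Then $w$ is $\gamma$-H\"older on $[-\Phi_T,0[$, so $[w]_\beta<\infty$ by Assumption \ref{as2}. By Lemma \ref{lem:pair} with $v=1$, the function $g_t=we^{-\Lambda_t}$ satisfies $[g_t]_\beta\le C$. Applying \eqref{p1} to $g_t$ and to $(a_s-X_s)g_t$, we obtain
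\[
\Big|\int\big(F(X_{t'})-F(X_t)\big)g_t\,dz\Big|\le C\sum_kk^{-\alpha-\beta}\min(1,k|t'-t|).
\]
Also $t\mapsto g_t$ is Lipschitz in $L^1$. Hence $p$ is $\gamma'$-H\"older for every $\gamma'\le1$ with $\gamma'<\alpha+3\gamma/4$. Since $\alpha+3\gamma/4\ge\gamma+(\alpha-1/4)$, finitely many steps lead to $\gamma=1$.

\paragraph{Comparison of two solutions.}
From now on $\gamma=1$ and $\beta=3/4$, so that $\alpha+\beta>1$. Take two weak solutions, fix $t$, and put
\[
\mathcal D(t)=\int_0^t\big(|p^1_s-p^2_s|+|m^1_s-m^2_s|\big)\,ds,\qquad v=\Phi^1-\Phi^2 .
\]
Then $\|v\|\le C\mathcal D(t)$. We may set $w^i=0$ to the left of $-\Phi^i_t$ without changing \eqref{lagr} at time $t$. The ratios $p^i/a^i$ are Lipschitz and differ by at most $C\mathcal D(t)$ in $L^1([0,t])$. The inverses of $\Phi^1$ and $\Phi^2$ differ by at most $C\mathcal D(t)$ on $[0,\Phi^1_t\wedge\Phi^2_t]$. Hence $\|w^1-w^2\|_{L^1}\le C\mathcal D(t)$.

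Now keep $w=w^1$ fixed, and define $X$ and $\Lambda$ from $\Phi^2+\theta v$, $0\le\theta\le1$. The corresponding functions $a$ are uniformly Lipschitz, so $g=we^{-\Lambda_t}$ satisfies $[g]_{3/4}\le C$. If $F$ and $H$ are smooth, then
\[
\frac d{d\theta}\int H(X_t)\,g\,dz=e^{-t}v_t\int H'(X_t)\,g\,dz-\int H(X_t)\,g\,(\A F)'\,dz .
\]
Summing \eqref{p1} for $H$, and \eqref{p2}, over $k$ bounds this by $C\|v\|$. The constant involves only the H\"older norms and supports of $F$ and $H$. By mollification, the resulting bound on the increment from $\theta=0$ to $\theta=1$ holds without smoothness.

Thus $|\langle\rho^1_t-\rho^2_t,H\rangle|\le C\mathcal D(t)$, and \eqref{pm} gives $\mathcal D'\le C\mathcal D$. So $\mathcal D=0$, and $\rho^1=\rho^2$ by Lemma \ref{lem:rep}.

\subsection{The case $\lambda=0$}

Use the clock $\tau=\int_0^tp_s\,ds$ and put $h(\tau)=1/p_t$. Extend $\psi_0$ by $1$ and $f$ by $0$ on the negative half-line. Lemma \ref{lem:rep} gives
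\[
\frac1{h(\tau)}=\int f(z+\tau)\,\psi_0(z)\exp\Big(-\int_0^\tau f(z+u)h(u)\,du\Big)dz .
\]
For two solutions, $h^1$ and $h^2$ are positive and bounded, so $|h^1-h^2|(\tau)\le C\int_0^\tau|h^1-h^2|$ on their common domain. Hence they agree. As $t=\int_0^\tau h$, we get $p^1=p^2$ and then $\rho^1=\rho^2$. \qed

\section{Construction of the counterexample}\label{sec:con}

From now on $\lambda=1$. Fix $0<\eta\le1/8$ such that $\alpha<1/(4+2\eta)$.

\medskip\noindent\emph{Strategy of proof.}
Time is divided into windows which accumulate at $0$. Three oscillating pieces of $f$, with a large parameter $\omega$, act in each window. We describe their sizes up to small powers of $\omega$.
\begin{itemize}
\item A packet of neurons turns around inside the \emph{writer}, of frequency $\omega$ and amplitude $\omega^{-1/4}$. Its density acquires a ripple of size $\omega^{-3/4}$.
\item The packet then crosses the \emph{reader}, of the same frequency and amplitude. This makes the common drift oscillate with amplitude $\omega^{-1}$.
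\item The \emph{sensor} has frequency $\omega^2$ and amplitude $\omega^{-1/2}$, and lies at distance $\omega^{-1}$ from the zero of the drift. The oscillation brings it into resonance with a second packet. It then keeps depleting the same neurons, which reduces the number of spikes.
\end{itemize}
A smooth correction of the initial density keeps one solution in resonance. A slightly faster solution misses the resonance, so the difference between the two is amplified. They exchange roles in the next window.

\subsection{An equation for the displacement}

We take $f(2+y)=1+F(y)$, with $|F|\le1/2$ and $F$ supported in $[0,2]$. The initial density is $\psi(x-2)$ plus a bulk, where $\psi\ge0$ is smooth, has small mass and is supported in $[0,3]$. The bulk is a combination of two fixed smooth probability densities, supported in $]1/2,1[$ and $]1,3/2[$. Its coefficients are chosen to give total mass $1$ and mean $1+\kappa$, where $\kappa$ is small. They are then positive.

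For small $T$, neither the bulk nor the mass reset to $0$ reaches $x=2$. For a weak solution put
\[
B_t=\int_0^te^s(a_s-2)\,ds,\qquad y_t(z)=e^{-t}(z+B_t),\qquad\Lambda_t(z)=\int_0^tF(y_s(z))\,ds ,
\]
so that $\varphi_{0,t}(2+z)=2+y_t(z)$. We have $\dot B_t=e^t(p_t-1)+e^t(m_t-1)$ and $\dot m_t=\langle\rho_t,(1-x)f\rangle$. Hence Lemma \ref{lem:rep} gives
\begin{equation}\label{eqB}
B_t=\kappa t+Q(t)-\int_0^tP(s)\,ds,
\end{equation}
where
\[
Q(t)=\int_0^t\!\!\int\psi\,F(y_s)\,e^{-\Lambda_s}dz\,ds,\qquad P(t)=\int_0^t\!\!\int(1+y_s)\,\psi\,F(y_s)\,e^{-\Lambda_s}dz\,ds .
\]
We call $Q-\int_0^\cdot P$ the \emph{response}. It is the sum of the responses of the encounters between parts of $\psi$ and parts of $F$, obtained by restricting these two integrals.

\subsection{Scales and the reference motion}

Set
\[
t_n=10^{-n},\quad d_n=\frac1{n!},\quad\omega_n=\exp(e^{\sqrt n}),\quad r_n=\omega_n^{-1-\eta},\quad k_n=\frac{\omega_n}{r_n},\quad M_n=\Big(\frac{k_n}{k_{n-1}}\Big)^2,
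\]
and $\Delta_n=t_n^2M_n/k_n$, $e_n=\omega_n^{-\eta}/k_n$. Since $\log M_n\sim(2+\eta)e^{\sqrt n}/\sqrt n$,
\begin{equation}\label{scales}
\frac1{d_nt_n}=M_n^{o(1)},\qquad M_n=\omega_n^{o(1)},\qquad k_n\Delta_{n+1}=M_n^{1/2+o(1)},\qquad\Delta_{n+1}=o(\Delta_n).
\end{equation}
We use the indices $n\ge n_0$, with $n_0$ large, and take $T=15t_{n_0}$. Terms $o(1)$ are as small as we wish when $n_0$ is large. We write $O^*(x)$ for $O(\omega_n^{o(1)}x)$. All estimates are uniform in $n_0$ and in the parameters $L,\Sigma,i$ introduced below. We drop the index $n$ when it is fixed.

Fix a smooth function $h$ with $h=0$ on $]-\infty,1]$, $h'>0$ on $]1,3[$ and $h(4-s)=1-h(s)$. The reference value of $a_t-2$ is the smooth non-decreasing staircase
\[
b_t=\sum_{n\ge1}(d_n-d_{n+1})\,h(t/t_n).
\]
It rises from $d_{n+1}$ to $d_n$ on $[t_n,3t_n]$, and equals $d_n$ on the \emph{plateau} $[3t_n,10t_n]$. Put
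\[
\bar B_t=\int_0^te^sb_s\,ds,\qquad\bar y_t(z)=e^{-t}(z+\bar B_t),\qquad Z(t)=e^tb_t-\bar B_t .
\]
Then $Z'=e^t\dot b\ge0$ and
\begin{equation}\label{vel}
\dot{\bar y}_t(z)=b_t-\bar y_t(z)=e^{-t}(Z(t)-z).
\end{equation}
Let $z_n^\ug=Z(2t_n)\sim d_n/2$ and $z_n^\us=Z(3t_n)\sim d_n$. On the plateau,
\begin{equation}\label{plat}
\bar y_t(z)-d_n=e^{-t}(z-z_n^\us).
\end{equation}
A label $z$ near $z_n^\ug$ turns around at time $\tau(z)=Z^{-1}(z)$, at the position $b_{\tau(z)}$. Define a phase $\phi_n$ and an amplitude $c_n$ by
\[
\phi_n(b_t)=\log(z_n^\us-Z(t))\quad\text{for }\tfrac32t_n\le t\le\tfrac52t_n,\qquad
c_n(z)=\Big(\frac{2\pi}{|\phi_n'(b_{\tau(z)})|\,\dot b_{\tau(z)}}\Big)^{1/2}.
\]
Note that $\phi_n'(b_t)=-e^t/(z_n^\us-Z(t))$ is negative and of order $1/d_n$.

\subsection{The packets and the firing rate}

Let $\Pi(s)=\int_2^s(h-\frac12)$. It is convex, symmetric about $2$, and has slope $1/2$ on $[3,\infty[$. Put $\sigma=\Pi(3/2)/5\le1/20$. Fix smooth cutoffs with values in $[0,1]$ as follows, with $\chi^\ur$ non-decreasing up to $\Pi(5.5)$:
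\[
\begin{array}{c|cccc}
&\chi^0&\chi^\uw&\chi^\ur&\chi^\us\\\hline
\text{supported in}&[-\sigma,\sigma]&[-3\sigma,3\sigma]&[\Pi(4.5),\Pi(8.5)]&[1,4]\\
\text{equal to $1$ on}&[-\sigma/2,\sigma/2]&[-2\sigma,2\sigma]&[\Pi(5.5),\Pi(7.5)]&[2,3]
\end{array}
\]
The two packets of index $n$ are
\[
\psi_n^\ug(z)=\frac1{M_n}\chi^0\Big(\frac{z-z_n^\ug}{d_nt_n}\Big),\qquad\psi_n^\us(z)=\frac1{M_n}\chi^0\Big(\frac{z-z_n^\us}{d_nt_n}\Big).
\]
By \eqref{scales}, their sum over $n$ converges in $C^\infty$. With $Y=(y-b_{2t_n})/(d_nt_n)$, the writer, the reader and the sensor are
\begin{align*}
F_n^\uw(y)&=\omega^{-1/4-\eta}\,\chi^\uw(Y)\cos\big(\omega\phi_n(y)+\pi/4\big),\\
F_n^\ur(y)&=A^\ur\,\chi^\ur(Y)\cos\big(\omega\log(d_n-y)\big),\\
F_n^\us(y)&=A^\us\,\chi^\us\big((y-d_n)/r\big)\cos\big(\omega\log(y-d_n)\big),
\end{align*}
where
\[
\epsilon=\omega^{-3/4-\eta},\qquad A^\ur=-\frac{2r}{\epsilon\int\psi_n^\ug c_n}=O^*(\omega^{-1/4}),\qquad A^\us=2M\omega^{-1/2}.
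\]
The $\alpha$-H\"older norms of the first two pieces are $O^*(\omega^{\alpha-1/4})$, and that of the third is $O^*(\omega^{-1/2}k^\alpha)$. These bounds are summable in $n$ by the choice of $\eta$.

Fix also a Lipschitz function $F^\uc$ supported in $[\frac12,2]$, with $|F^\uc|\le\frac14$, equal to $(1-y)_+$ on $[\frac34,\frac54]$ and to $-(2-y)_+$ on $[\frac74,\infty[$. The rate in Theorem \ref{th2} is given by
\[
F=F^\uc+\sum_{n\ge n_0}(F_n^\uw+F_n^\ur+F_n^\us).
\]

Two explicit functions will describe the responses of the reader and the writer. The first is
\[
\chi_n(t)=\frac1{\int\psi_n^\ug c_n}\int\psi_n^\ug(z)c_n(z)\,\chi^\ur\Big(\frac{\bar y_t(z)-b_{2t_n}}{d_nt_n}\Big)dz .
\]
For the second, put $\bar Q^{(j)}(t)=-\frac{\epsilon^2}4\int_{z<Z(t)}z^j\psi_n^\ug c_n^2\,dz$ for $j=0,1$, and
\[
W_n(t)=\bar Q^{(0)}(t)-\int_0^t\!\!\int_0^s\Big[(1+e^{-u}\bar B_u)\,d\bar Q^{(0)}(u)+e^{-u}\,d\bar Q^{(1)}(u)\Big]ds .
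\]
The function $W_n$ is smooth and vanishes for $t\le\frac32t_n$. Each of its derivatives is $O(1/\omega_n)$ on $[0,1]$.

\subsection{The correcting density}

We first keep only the packets with $n_0\le n\le L$. The windows are $I_n=\,]\frac32t_n,15t_n]$ for $n<L$, and $I_L=[0,15t_L]$. They partition $[0,T]$. Let $\gamma(t)=M_n/k_n$ on $I_n$; this function is non-decreasing.

Let $\mathcal K_L$ be the set of pairs $\Sigma=(\Sigma^0,\Sigma^1)$ of Lipschitz functions on $[0,T]$ with $\Sigma^i_0=0$ and $|\dot\Sigma^i|\le\gamma$. It is convex and compact for the uniform norm. Let $i(n)\in\{0,1\}$ be the parity of $n$. Fix a smooth cutoff $0\le\chi^\uc\le1$, supported in $[3,10]$ and equal to $1$ on $[4,9]$. For $\Sigma\in\mathcal K_L$ define $V$ by
\begin{equation}\label{defV}
V_0=0,\qquad\dot V_t=-\sum_{n=n_0}^L\chi^\uc(t/t_n)\,\big(\Sigma^{i(n)}*\varrho_{M_n^{-2}}\big)'(t).
\end{equation}
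Then $|\dot V|\le\gamma$, and each derivative of $V$ is $O(1/\omega_n)$ on $I_n$. The functions
\[
\Xi=\bar B+V-\sum_{n=n_0}^LW_n
\]
therefore form a bounded set in $C^\infty([0,2T])$ as $L$ and $\Sigma$ vary.

\begin{lem}\label{lem:ctrl}
There is a smooth $\psi^\uc\ge0$, supported in $[1,3]$ and of mass $o(1)$, whose response computed with $\bar B$ in place of $B$ equals $\Xi$ on $[0,T]$. It is a continuous affine function of $\Xi$ for the $C^\infty$ topologies.
\end{lem}

\begin{proof}
In the reference motion, the label $z_j(s)=je^s-\bar B_s$ crosses $y=j$ downwards at time $s$, for $j=1,2$. The maps $z_j$ are smooth with positive derivative. Give these labels the mass $u_j(s)\,ds$, $0\le s\le2T$.

The time derivative of their response is $\sum_j\int_0^tK_j(t,s)u_j(s)\,ds$. Since $F^\uc$ is affine just below $j$, the kernels are smooth, with $K_j(s,s)=0$, $\partial_tK_1(s,s)=1-b_s$ and $\partial_tK_2(s,s)=-(2-b_s)$. All derivatives of $\Xi$ vanish at $0$, so the response equals $\Xi$ if and only if
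\[
(1-b_t)u_1(t)-(2-b_t)u_2(t)+\sum_j\int_0^t\partial_t^2K_j(t,s)u_j(s)\,ds=\Xi'''(t).
\]
Take $u_2(t)=\sum_{n\ge1}\sqrt{d_n}\,h(10t/t_n)$, which is smooth, non-decreasing and flat at $0$. What remains is a Volterra equation of the second kind. Its solution $u_1$ is smooth, and is a continuous affine function of $\Xi$.

On $[t_n,10t_n]$ we have $|\Xi'''|\le C\,100^nd_n$ and $u_2\ge\sqrt{d_n}$, so $\Xi'''=o(u_2)$. Gronwall's lemma gives $|u_1|\le Cu_2$, and the equation then gives $u_1=(2+o(1))u_2$. Thus $u_1$ is nonnegative and flat at $0$. Finally, multiply $u_1$ and $u_2$ by a fixed smooth cutoff equal to $1$ on $[0,T]$ and to $0$ near $2T$.
\end{proof}

Given $L$ and $\Sigma$, we define two initial densities $\psi_0^{L,i}$, $i=0,1$, by
\[
\psi=\psi^\uc+\sum_{n=n_0}^L(\psi_n^\ug+\psi_n^\us),\qquad\kappa^{i(L)}=0,\qquad\kappa^{1-i(L)}=\Delta_{L+1}.
\]
They differ only in the bulk. For a weak solution, let $E$ be the true response of $\psi^\uc$ minus $\Xi$. The density $\psi^\uc$ has mass $o(1)$ and meets only the Lipschitz piece $F^\uc$. Hence, for one solution and for two solutions respectively,
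\begin{equation}\label{lipE}
|\dot E_t|\le o(1)\sup_{s\le t}|B_s-\bar B_s|,\qquad|\dot E^0_t-\dot E^1_t|\le o(1)\sup_{s\le t}|B^0_s-B^1_s| .
\end{equation}

\section{Proof of Theorem \ref{th2}}\label{sec:two}

\subsection{Description of one solution}

Consider any weak solution starting from $\psi_0^{L,i}$, and put $D=B-\bar B$. In the next two lemmas we assume that
\begin{equation}\label{boot}
|D_t|\le\gamma(t)\quad\text{for }t\le t^*,
\end{equation}
and all statements concern times up to $t^*$. We call \emph{principal} the encounters of $\psi_n^\ug$ with $F_n^\uw$ during $[\frac32t_n,\frac52t_n]$, of $\psi_n^\ug$ with $F_n^\ur$ during $[4t_n,9t_n]$, and of $\psi_n^\us$ with $F_n^\us$ during $[\frac32t_n,15t_n]$. Their contributions to $Q$ and $P$ carry the superscripts $\uw,\ur,\us$.

\begin{lem}\label{lem:enc}
Up to time $15t_n$, the packets of index $n$ take part only in principal encounters, and the non-principal encounters of all packets have total response $O(\omega_n^{-10})$. All packets stay in $[d_L/3,1/4]$. The function $\chi_n$ takes values in $[0,1]$, is supported in $[4t_n,9t_n]$, is non-decreasing up to $7t_n$, and equals $1$ on $[6t_n,7t_n]$.
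\end{lem}

\begin{lem}\label{lem:resp}
For $n_0\le n\le L$,
\begin{gather*}
Q_n^\uw(t)-\int_0^tP_n^\uw=W_n(t)+O^*(e_n),\\
Q_n^\ur(t)=k_n^{-1}\chi_n(t)\sin(\omega_nt)+O^*(e_n),\qquad P_n^\ur=O(1/k_n),\\
|\dot Q_n^\us|\le Ct_nM_n/k_n,\qquad|Q_n^\us|\le C\Delta_n,\qquad P_n^\us=(1+d_n)Q_n^\us+O^*(e_n).
\end{gather*}
\end{lem}

These lemmas are proved in Appendices \ref{app:enc} and \ref{app:resp}. Define
\begin{equation}\label{defS}
S_t=\kappa t+E_t+\sum_{j=n_0}^L\Big[Q_j^\us(t)-\int_0^t(P_j^\us+P_j^\ur)\Big].
\end{equation}

\begin{prop}\label{prop:one}
The weak solution starting from $\psi_0^{L,i}$ is unique. It satisfies $|D|\le\gamma$ and $|\dot S|\le\gamma$ on $[0,T]$, and
\begin{equation}\label{master}
D_t=V_t+S_t+k_n^{-1}\chi_n(t)\sin(\omega_nt)+O^*(e_n),\qquad t\in I_n .
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{boot} and let $t\in I_n$, $t\le t^*$. Only indices $j\ge n$ have contributed by time $t$. Insert Lemmas \ref{lem:ctrl}--\ref{lem:resp} in \eqref{eqB}. The terms $W_j$ cancel, and we get \eqref{master}. By \eqref{lipE} and Lemma \ref{lem:resp},
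\[
|\dot S_t|\le\Delta_{L+1}+o(\gamma(t))+C\sum_{j\ge n}\frac{t_jM_j+1}{k_j}\le\gamma(t).
\]
Hence $|D_t|\le2T\gamma(t)+2/k_n\le\gamma(t)/2$. As $D$ is continuous and $D_0=0$, \eqref{boot} holds with $t^*=T$.

By Lemma \ref{lem:enc}, no weak solution meets a piece of index larger than $L$. All weak solutions therefore solve the equation in which these pieces are deleted. That equation has a Lipschitz rate, so Theorem \ref{th1} gives uniqueness.
\end{proof}

The next lemma, proved in Appendix \ref{app:sens}, says that the sensor produces the fewest spikes when $V+S$ is constant.

\begin{lem}\label{lem:sens}
Fix $n$ and let $\vartheta=k_n(V+S)$. For $t\in I_n$,
\[
k_nQ_n^\us(t)=q_n(t)+G_t+o(1),\qquad G_t=M_n\int_0^t\!\!\int_0^t\Gamma(s,s')\,ds\,ds',
\]
where $q_n$ does not depend on the solution, and $\Gamma$ is continuous and symmetric, with
\[
\Gamma(s,s')\asymp\chi_n(s)\chi_n(s')\min\big(1,|\vartheta_s-\vartheta_{s'}|\big)^2 .
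\]
The constants in this two-sided bound are absolute.
\end{lem}

In particular $G$ is non-decreasing. The triangle inequality for the distance $\min(1,|\cdot|)$, applied through the point $\vartheta_t$, gives $\chi_n(t)G_t\le C\dot G_t\int_0^t\chi_n$. Since $\chi_n$ is non-decreasing up to $7t_n$, it follows that
\begin{equation}\label{Ggrow}
\dot G_t\ge cG_t/t_n\ge2G_t\qquad\text{for }t\le7t_n .
\end{equation}

\subsection{Separation of the two solutions}

By Propositions \ref{prop:one} and \ref{prop:lim} and Lemma \ref{lem:ctrl}, $\Sigma\mapsto(S^0,S^1)$ is a continuous map of $\mathcal K_L$ into itself. By Schauder's theorem we may choose $\Sigma=(S^0,S^1)$, and we do so from now on.

Fix $n$. For solution $i(n)$, \eqref{defV} shows that on $[4t_n,9t_n]$ the function $V+S$ differs from $S-S*\varrho_{M_n^{-2}}$ by a constant. Hence
\begin{equation}\label{lock}
|\vartheta^{i(n)}_t-\vartheta^{i(n)}_s|\le2/M_n\quad\text{for }s,t\in[4t_n,9t_n],\qquad\text{and so }G^{i(n)}=o(1).
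\end{equation}
For any quantity $X$, write $\delta_nX=X^{1-i(n)}-X^{i(n)}$. Note that $\delta_{n+1}=-\delta_n$.

\begin{prop}\label{prop:sep}
There is an absolute constant $c_0\in\,]0,1]$ such that, for $n_0\le n\le L$,
\[
\delta_nQ_n^\us(15t_n)\ge c_0\Delta_n,\qquad\sup_{t\le7t_n}|B^0_t-B^1_t|\ge1/k_n .
\]
\end{prop}

\begin{proof}
We argue by downward induction on $n$. Write $\delta=\delta_n$, $G=G^{1-i(n)}$ and $\nu=k_n\Delta_{n+1}$. By \eqref{scales}, $\nu t_n$ is arbitrarily large. By Lemma \ref{lem:sens} and \eqref{lock}, $k\,\delta Q_n^\us=G+o(1)$ on $I_n$. We claim that on $I_n$
\begin{equation}\label{input}
k\,\delta\Big(\kappa-\sum_{j>n}P_j^\us-\sum_{j\ge n}P_j^\ur\Big)\ge\frac{c_0}2\,\nu .
\end{equation}
The last sum contributes $O(1)$. If $n=L$, then $k\,\delta\kappa=\nu$ and the claim follows. If $n<L$, the induction hypothesis and Lemma \ref{lem:resp} give $-k\,\delta P_{n+1}^\us\ge c_0\nu-o(1)$, while $\kappa$ and the terms $P_j^\us$, $j\ge n+2$, contribute $o(\nu)$. This proves \eqref{input}.

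The term $V$ and the oscillating term in \eqref{master} are the same for both solutions. By \eqref{defS}, for $t\in I_n$,
\[
k\sup_{s\le t}|\delta B_s|\le k\sup_{s\le t}|\delta E_s|+C(\nu+G_t).
\]
Together with \eqref{lipE}, this gives $k|\delta\dot E_t|=o(\nu+G_t)$. Now $\delta\vartheta=k\,\delta S$. For $6t_n\le s\le t\le7t_n$, \eqref{defS}, \eqref{input} and \eqref{Ggrow} yield
\begin{equation}\label{drift}
\delta\vartheta_t-\delta\vartheta_s\ge G_t-G_s-2\int_s^tG+\frac{c_0}4\nu(t-s)-1\ge\frac{c_0}4\nu(t-s)-1 .
\end{equation}
By \eqref{lock}, it follows that $\vartheta^{1-i(n)}_t-\vartheta^{1-i(n)}_s\ge1$ whenever $t-s\ge t_n/2$. Since $\chi_n=1$ on $[6t_n,7t_n]$, Lemma \ref{lem:sens} gives $G_{15t_n}\ge c_1M_nt_n^2$, with an absolute constant $c_1>0$ which does not depend on $c_0$. The first assertion follows with $c_0=\min(1,c_1/2)$. The second follows from \eqref{drift} with $s=6t_n$, $t=7t_n$, and from \eqref{master}.
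\end{proof}

\subsection{Conclusion}

Fix $n_0$ large enough and let $L\to\infty$. Along a subsequence $\Xi$ converges in $C^\infty$. Then $\psi_0^{L,0}$ and $\psi_0^{L,1}$ converge in $C^\infty$ to the same density $\psi_0$. By Proposition \ref{prop:lim}, along a further subsequence the two solutions converge to weak solutions $\rho^0,\rho^1$ starting from $\psi_0$. The second bound of Proposition \ref{prop:sep} passes to the limit for every $n\ge n_0$. This proves item 1.

For fixed $L$ and $i$, Propositions \ref{prop:one} and \ref{prop:lim} show that the particle system with i.i.d.\ data of density $\psi_0^{L,i}$ converges to the corresponding solution. Item 2 follows by taking $\psi_0^N=\psi_0^{L(N),i(N)}$, where $L(N)\to\infty$ slowly enough along the subsequence. \qed

\appendix

\section{Proof of Lemma \ref{lem:enc}}\label{app:enc}

For $t\le10t_n$ we have $b_t=d_n(h(t/t_n)+o(1))$. By \eqref{vel}, for $|\zeta|\le\sigma$ and such $t$,
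\begin{align*}
\bar y_t(z_n^\ug+\zeta d_nt_n)&=b_{2t_n}+d_nt_n\big(\zeta+\Pi(t/t_n)+o(1)\big),\\
\bar y_t(z_n^\us+\zeta d_nt_n)&=d_n+d_nt_n\Big(\zeta+\int_{t/t_n}^3(1-h)+o(1)\Big).
\end{align*}
Since $Z$ is non-decreasing, the first packet moves to the right at all times after $\frac52t_n$. The properties of $\chi_n$ follow.

For $t\ge10t_n$ we have $Z(t)-z_n^\us\ge(n-1)d_n\,h(t/t_{n-1})$. So between $10t_n$ and $15t_n$ the second packet moves to the right by at least $cnd_nt_n$, and it keeps moving to the right afterwards. Thus, in the reference motion, each packet is at distance at least $cd_nt_n$ from each of its own pieces outside the time interval of the corresponding principal encounter.

Now let $t\in I_m$. By \eqref{boot}, $|y_t(z)-z|\le Tz+Cd_{m-1}t_m$. If $n<m+m/\log m$, then
\[
\frac{d_{m-1}}{d_n}\le(2m)^{1+m/\log m}=o(10^m),
\]
so $d_{m-1}t_m=o(d_n)$. For such $n$ we also have $\gamma(t)=o(d_nt_n)$. The supports of $\psi_n^\ug,F_n^\uw,F_n^\ur$ lie at $(\frac12+o(1))d_n$, and those of $\psi_n^\us,F_n^\us$ at $(1+o(1))d_n$. Hence at time $t$ a packet or piece with such an index can take part only in a principal encounter. If $n\ge m+m/\log m$, then $\omega_n\ge\omega_m^{50}$, so the pieces of index $n$ are bounded by $\omega_m^{-10}$. This proves the first assertion.

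Finally, $|D_t|=o(d_L)$ on $I_L$, while $\bar B_t\ge cd_mt_m\ge|D_t|$ on $I_m$ for $m<L$. So all packets stay above $d_L/3$. They stay below $1/4$ because $n_0$ is large. \qed

\section{Proof of Lemma \ref{lem:resp}}\label{app:resp}

Call a family of functions, indexed by $n$, \emph{tame} if the functions and each of their derivatives are $O^*(1)$. By \eqref{scales}, the packets, the cutoffs of the writer and the reader, and $\bar y$, $\phi_n$, $1/\phi_n'$, $\tau$, $c_n$, $\chi_n$ are tame.

We use two standard facts, for a tame amplitude $g$ with compact support in a bounded interval and a phase $\Theta$ which is tame on that interval.
\begin{enumerate}
\item[(a)] If $1/\Theta'=O^*(1)$, then $\int ge^{i\omega\Theta}=O(\omega^{-10})$, and the integral over any subinterval is $O^*(1/\omega)$. This follows by integration by parts.
\item[(b)] If $\Theta'(s)/(\tau-s)\ge\omega^{-o(1)}$ for some point $\tau$, then
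\[
\int_{-\infty}^tge^{i\omega\Theta}=\mathbf 1_{\{\tau<t\}}\sqrt{\frac{2\pi}{\omega|\Theta''(\tau)|}}\,g(\tau)e^{i\omega\Theta(\tau)-i\pi/4}+O^*\Big(\frac1{\sqrt\omega+\omega|t-\tau|}\Big).
\]
Indeed, the substitution $\Theta(\tau)-\Theta(s)=u^2$ is tame with tame inverse. The value of the new amplitude at $u=0$ gives a Fresnel integral, and the remainder is $O^*(1/\omega)$ by one integration by parts.
\end{enumerate}
For fixed $s$, $y_s(z)$ is affine in $z$. So (a) gives, for each principal encounter of a packet $\psi'$ with a piece $F'$,
\begin{equation}\label{lin}
\int z^j\psi'(z)F'(y_s(z))\,dz=O(\omega^{-10}),\qquad j=0,1 .
\end{equation}
For the sensor one uses the variable $(y-d_n)/r$. Below, $\Lambda^\uw,\Lambda^\ur,\Lambda^\us$ denote the contributions of the principal encounters to $\Lambda$.

For the writer and the reader, let $Q^{(j)}$ denote $Q$ with an extra weight $z^j$. Then $dP=(1+e^{-t}B_t)\,dQ^{(0)}+e^{-t}dQ^{(1)}$. Since $\dot Q^{(0)}=O^*(\omega^{-1/4})$ and $D=O^*(1/k)$ during the encounter,
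\begin{equation}\label{PQ}
P(t)=\int_0^t\big[(1+e^{-s}\bar B_s)\,dQ^{(0)}(s)+e^{-s}dQ^{(1)}(s)\big]+O^*(e_n).
\end{equation}
After an integration by parts, uniform estimates on $Q^{(0)}$ and $Q^{(1)}$ therefore carry over to $P$.

\paragraph{The writer.}
Replacing $y$ by $\bar y$ in $\Lambda^\uw$ costs $O^*(\omega^{3/4-\eta}/k)=O^*(\epsilon\omega^{-1/2})$. Apply (b) to the phase $\phi_n(\bar y_s(z))$, whose critical value is $\log(z_n^\us-z)$. With $\theta(z)=\omega\log(z_n^\us-z)$, we get
\begin{equation}\label{ripple}
\Lambda_t^\uw(z)=\epsilon\,\mathbf 1_{\{z<Z(t)\}}c_n(z)\cos\theta(z)+O^*\Big(\frac\epsilon{1+\sqrt\omega\,|t-\tau(z)|}\Big).
\end{equation}
Expand the exponential in $Q^{(j)}(t)=\int z^j\psi_n^\ug(1-e^{-\Lambda_t^\uw})\,dz$. The linear term is negligible by \eqref{lin}, and the cubic remainder is $O^*(\epsilon^3)$. By \eqref{ripple} and (a), the quadratic term is $\bar Q^{(j)}(t)+O^*(\epsilon^2\omega^{-1/2})$. Since $\epsilon^3\le\epsilon^2\omega^{-1/2}=e_n$, \eqref{PQ} gives the first assertion.

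\paragraph{The reader.}
Replacing $y$ by $\bar y$ in $\Lambda^\ur$ costs $O^*(|A^\ur|\omega/k)$. By \eqref{plat} the phase is then $\theta(z)-\omega s$. Integrating by parts in $s$ gives
\[
\Lambda_t^\ur(z)=\frac{A^\ur}\omega\Big[\chi^\ur\Big(\frac{\bar y_t(z)-b_{2t_n}}{d_nt_n}\Big)\sin(\omega t-\theta(z))+O^*(\omega^{-\eta})\Big].
\]
By \eqref{ripple}, after the writer we have $e^{-\Lambda^\uw}-1=-\epsilon c_n\cos\theta+O^*(\epsilon\omega^{-1/2})$. Using \eqref{lin} and $(\Lambda^\ur)^2=O^*(\omega^{-5/2})$,
\[
Q^{(j)}(t)=\int z^j\psi_n^\ug e^{-\Lambda^\uw}(1-e^{-\Lambda_t^\ur})\,dz=\int z^j\psi_n^\ug(e^{-\Lambda^\uw}-1)\Lambda_t^\ur\,dz+O^*(e_n).
\]
Now $2\cos\theta\sin(\omega t-\theta)=\sin\omega t+\sin(\omega t-2\theta)$, and the second term is negligible by (a). Moreover $-\epsilon A^\ur/(2\omega)=1/(k\int\psi_n^\ug c_n)$. Hence $Q^{(0)}=k^{-1}\chi_n\sin\omega t+O^*(e_n)$ and $Q^{(1)}=O(1/k)$. By \eqref{PQ}, $P_n^\ur=O(1/k)$.

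\paragraph{The sensor.}
We have $\psi_n^\us\le1/M$, $\|F_n^\us\|_{L^1}\le3A^\us r$ and $|\Lambda^\us|\le15t_nA^\us$. By \eqref{lin},
\[
|\dot Q_n^\us|\le Ct_n(A^\us)^2r/M+C\omega^{-10}\le Ct_nM/k .
\]
Integration gives $|Q_n^\us|\le C\Delta_n$. On the sensor $y=d_n+O(r)$, so $P_n^\us-(1+d_n)Q_n^\us=O(A^\us r^2)=O^*(e_n)$. \qed

\section{Proof of Lemma \ref{lem:sens}}\label{app:sens}

Write $A=A^\us$. By Proposition \ref{prop:one}, on $I_n$,
\begin{equation}\label{kD}
kD_s=\vartheta_s+\chi_n(s)\sin\omega s+O^*(\omega^{-\eta}),\qquad|\dot\vartheta|\le2M .
\end{equation}

\paragraph{Times outside the plateau.}
We show that these times contribute $O^*(A\sqrt r\,\omega^{-\eta})$ to $\Lambda_t^\us$ in $L^2(dz)$. Split them into $O(\omega^\eta)$ intervals of length at most $\omega^{-\eta}$. On each of these, $\chi_n=0$ and $kD$ is constant up to $O^*(\omega^{-\eta})$. Since $\|(F_n^\us)'\|_{L^2}\le CAk\sqrt r$, replacing $D$ by a constant on each interval costs $O^*(A\sqrt r\,\omega^{-\eta})$ in total. An interval $I$ then contributes a translate of $z\mapsto\int_IF_n^\us(\bar y_s(z))\,ds$.

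Put $v=r\omega^{-1/2}$. The part of this integral where $|Z(s)-z|\le v$ has $L^2$ norm at most $CA\sqrt v$, by Minkowski's inequality. For fixed $z$, the remaining times form at most two intervals. On them $e^s/(Z(s)-z)$ has supremum and variation $O(1/v)$, because $Z$ is monotone. A primitive of $F_n^\us$ is $O(A/k)$. By \eqref{vel} and an integration by parts, the remaining part is therefore $O(A/(kv))$ pointwise. It is also $O(Ar)$ in $L^1$.

Both parts are thus $O(A\sqrt r\,\omega^{-1/4})$ in $L^2$. Summing over the intervals proves the claim, since $\eta\le1/8$.

\paragraph{Times in the plateau.}
Put $z=z_n^\us+r\xi$. By \eqref{plat}, $y_s-d_n=re^{-s}(\xi+kD_s/\omega)$. Only $\xi\in[\frac12,5]$ contributes, and for such $\xi$,
\[
F_n^\us(y_s)=A\,\chi^\us(e^{-s}\xi)\cos\big(\omega\log(r\xi)-\omega s+kD_s/\xi\big)+O^*(A/\omega).
\]
Insert \eqref{kD} and average over periods of length $2\pi/\omega$. On one period, $\vartheta$, $\chi_n$ and the cutoff vary by $O^*(1/\omega)$. The mean of $u\mapsto e^{i(x\sin u-u)}$ is the Bessel function $J_1(x)$. So the plateau contributes
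\[
A\,\mathrm{Re}\big[(r\xi)^{i\omega}\,\Omega_t(\xi)\big]+O^*(A\omega^{-\eta})
\]
to $\Lambda_t^\us$, where
\[
\Omega_t(\xi)=\int_0^tw(s,\xi)e^{i\vartheta_s/\xi}ds,\qquad w(s,\xi)=\chi^\us(e^{-s}\xi)\,J_1\big(\chi_n(s)/\xi\big).
\]

\paragraph{The number of spikes.}
Expand $Q_n^\us(t)=\int\psi_n^\us(1-e^{-\Lambda_t^\us})\,dz$. The linear term is negligible by \eqref{lin}, and the cubic remainder is $O^*(A^3r)$. For $\xi\in[\frac12,5]$ we have $\psi_n^\us=1/M$. As $\partial_\xi\Omega_t=O(M)$, an integration by parts gives $\int\xi^{2i\omega}\Omega_t^2\,d\xi=O^*(1/\omega)$. Since $A^2r/(4M)=M/k$, we obtain
\[
kQ_n^\us(t)=-M\int|\Omega_t(\xi)|^2d\xi+O^*(\omega^{-\eta}).
\]
This is the stated formula, with $q_n(t)=-M\int\big(\int_0^tw\,ds\big)^2d\xi$ and
\[
\Gamma(s,s')=\int w(s,\xi)w(s',\xi)\Big(1-\cos\frac{\vartheta_s-\vartheta_{s'}}\xi\Big)d\xi .
\]
On $[0,1]$ we have $J_1(x)\asymp x$. Hence $0\le w(s,\xi)\le C\chi_n(s)\mathbf 1_{[1,5]}(\xi)$, and $w(s,\xi)\ge c\chi_n(s)$ for $\xi\in[\frac52,3]$. Finally, $\int_{5/2}^3(1-\cos(u/\xi))\,d\xi$ is continuous in $u$, positive for $u\ne0$, of order $u^2$ near $0$, and tends to $1/2$ at infinity. This gives the two-sided bound on $\Gamma$. \qed

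\end{document}
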